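# Nonlinear Stability of the Superradiant State in Hybrid Perovskite Films and the Energy Barrier for Exciton Self-Trapping

Claude

*Autonomous unpublished manuscript*

**Abstract.** The superradiant state of quasi-2D Wannier excitons coupled to longitudinal optical (LO) phonons is known to be linearly stable below a critical intensity $\rho_{cr}$, provided that the phonons follow the excitons instantaneously. We solve the corresponding nonlinear stability problem for large films, keeping the full Fröhlich form factor and the retardation and damping of the phonons. At every subcritical intensity, the state is stable for all times against finite perturbations up to an explicit energy. This energy is optimal, since it coincides with the barrier that separates the superradiant state from self-trapped states. For a film of side $L$ and relative intensity $\rho<1$, the barrier in natural units is $\frac{\pi}{2}[\arccos\sqrt\rho-\sqrt{\rho(1-\rho)}]^2/[\ln L-\frac13\ln\ln L+O(1)]$. Thus the linearly stable state is only metastable, and its protection vanishes logarithmically with the size of the film. With damped phonons, perturbations with energies up to the leading-order barrier decay, and full coherence is restored. All results are proved analytically.

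## I. INTRODUCTION

Superfluorescence requires many emitters to keep a common phase, which lattice vibrations normally destroy. Its observation in hybrid perovskite films at 78 K [1] and at room temperature [2] therefore calls for an explanation, and later experiments have linked it to the formation of solitons [3]. Fainberg and Osipov [4] described these films in terms of quasi-2D Wannier excitons with the Fröhlich coupling to LO phonons. Because an exciton is neutral, this coupling vanishes at zero wave number, which protects the uniform, superradiant state.

Gladkij *et al.* [5] eliminated the phonons adiabatically and reduced the model to a 2D nonlocal nonlinear Schrödinger (NLS) equation. Using the linear theory of modulational instability [6], they showed that the superradiant state is stable when its intensity $\rho_0$ is below a critical value $\rho_{cr}$. They also found a stable soliton numerically. The equation has since been extended to superlattices [7]. Nucleation of solitons over a barrier has been discussed within a Landau theory for a different, quadratic exciton-lattice coupling [8].

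Three questions are left open by the linear criterion. First, it gives no control of finite perturbations over long times. Second, it does not say how strong a perturbation the state survives, or how this depends on the size of the film. Third, it relies on instantaneous phonons, although the instability time of about 25 fs reported in Ref. [5] is much shorter than the period, about 330 fs, of a 100 cm$^{-1}$ phonon.

We answer these questions for the Hartree model of Refs. [4,5]. Let $\rho=\rho_0/\rho_{cr}<1$, let $L$ be the side of the film in exciton radii, and put

$$
\Phi=\tfrac12\left[\arccos\sqrt\rho-\sqrt{\rho(1-\rho)}\right],\qquad \ell=\ln L-\tfrac13\ln\ln L . \tag{1}
$$

We prove that the superradiant state is nonlinearly stable up to the perturbation energy $2\pi\Phi^2/\ell+O(\ell^{-2})$, and that this value cannot be improved. To our knowledge, neither the nonlinear stability nor the barrier has been obtained before.

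Several of our tools have earlier sources. The starting point is the decrease of the Fisher information under convolution [9], which we use with its remainder. The substitution that straightens an intensity-dependent stiffness is familiar from quasilinear Schrödinger equations [10]. Such equations also arise as weakly nonlocal limits, for which 1D solitons and their stability have been analyzed [11]. Logarithmic profiles and inequalities are classical in two dimensions [12], and barriers on large periodic domains have been studied for the Cahn-Hilliard energy [13].

Section II formulates the equations. Section III establishes the nonlinear stability, and Section IV determines the barrier. Section V treats the relaxation caused by phonon damping. Section VI applies the results to perovskite parameters, and Section VII concludes. Auxiliary facts are proved in the Appendices.

## II. THE BASIC EQUATIONS WITH RETARDED PHONONS

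Let $\tilde C_0$ be the amplitude of the lowest exciton state, $M^*$ the exciton mass, $a_0$ its radius, and $N$ the number of unit cells. Let $\omega_l$ and $\gamma\ge0$ be the frequency and damping of the LO mode, and put $\Omega^2=\omega_l^2+\gamma^2$. As in Ref. [5], we omit spontaneous decay and take the Hartree term to be bilinear in $\tilde C_0$.

The phonon equation of Refs. [4,5] implies that the Fourier components of the potential $U$ acting on the exciton obey

$$
\ddot U_{\mathbf k}+2\gamma\dot U_{\mathbf k}+\Omega^2U_{\mathbf k}=2N\Omega^2\omega_0(k)\,(|\tilde C_0|^2)_{\mathbf k}.
$$

Here $\omega_0(k)=\omega_l\Omega^{-2}|D_l^{pol}(\mathbf k;00)|^2$, and $D_l^{pol}$ is the Fröhlich matrix element, Eq. (11) of Ref. [4]. In terms of the long-wave threshold $\rho_{cr}$ of Ref. [5],

$$
2N\omega_0(k)=\frac{\hbar k^2\,\hat g(ka_0)^2}{4M^*\rho_{cr}},\qquad
\hat g(k)=\frac23\,\frac{(1+s_hk^2)^{-3/2}-(1+s_ek^2)^{-3/2}}{(s_e-s_h)k^2}, \tag{2}
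$$

where $s_{e,h}=p_{e,h}^2/16$ and $p_e\neq p_h$ are the ratios of the reduced mass to the electron and hole masses.

We use only the following properties of the function $g(\mathbf x)$ with Fourier transform $\hat g$. It is positive, radial and twice continuously differentiable, and it decays exponentially together with these derivatives. Moreover,

$$
\int g=1,\qquad \hat g>0,\qquad |\nabla g|^2/g\le C_g\,g*g . \tag{3}
$$

Appendix A verifies these properties for Eq. (2) and for the Gaussian approximation used in Ref. [5].

We measure length in $a_0$ and time in $2M^*a_0^2/\hbar$, and put $\psi=\tilde C_0/\sqrt{\rho_{cr}}$. The film is a square of side $L$ with periodic boundary conditions. Integrals and the $L^2$ norm $\|\cdot\|$ refer to this square, and $\langle\cdot\rangle$ is the average over it. Convolutions are taken over the whole plane. The intensity, the smoothed intensity and its peak value are

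$$
n=|\psi|^2,\qquad m=g*n,\qquad m_*=\max m .
$$

With a real vector field $\mathbf P$ representing the lattice polarization, the equations become

$$
i\dot\psi+\Delta\psi+U\psi=0,\qquad U=-\nabla\cdot(g*\mathbf P), \tag{4}
$$

$$
\ddot{\mathbf P}+2\gamma\dot{\mathbf P}+\Omega^2\left(\mathbf P-\tfrac12\nabla m\right)=0 . \tag{5}
$$

Replacing Eq. (5) by $\mathbf P=\frac12\nabla m$ gives the nonlocal NLS equation of Ref. [5],

$$
i\dot\psi+\Delta\psi-\tfrac12(\Delta g*m)\,\psi=0 . \tag{6}
$$

Solutions exist for all $t\ge0$ when $\psi\in H^1$ and $\mathbf P,\dot{\mathbf P}\in L^2$ initially (Appendix A). They conserve the mean intensity $\rho=\langle n\rangle=\langle m\rangle$. Define

$$
K=\|\nabla\psi\|^2,\qquad E=K-\tfrac14\|\nabla m\|^2,\qquad
\mathcal H=E+\|\mathbf P-\tfrac12\nabla m\|^2+\Omega^{-2}\|\dot{\mathbf P}\|^2 . \tag{7}
$$

Since $\mathcal H=K-\int Un+\|\mathbf P\|^2+\Omega^{-2}\|\dot{\mathbf P}\|^2$ and $\int Un=\int\mathbf P\cdot\nabla m$, Eqs. (4) and (5) give

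$$
\dot{\mathcal H}=-4\gamma\,\Omega^{-2}\|\dot{\mathbf P}\|^2\le0 . \tag{8}
$$

For Eq. (6) we put $\mathcal H=E$, which is conserved. In both cases $E(t)\le\mathcal H(0)$.

The superradiant state is $\psi=\sqrt\rho$, $\mathbf P=\dot{\mathbf P}=0$, up to a constant phase. It has $\mathcal H=0$. Its weight in an arbitrary state is the coherent fraction $\eta=|\langle\psi\rangle|^2/\rho$. By the Poincaré inequality,

$$
1-\eta\le\frac{K}{4\pi^2\rho}. \tag{9}
$$

## III. THE STABILITY OF THE SUPERRADIANT STATE

### A. Linear analysis with retardation

Linearize Eqs. (4) and (5) around the plane wave $\sqrt\rho\,e^{i\mathbf k_0\cdot\mathbf x-ik_0^2t}$. Perturbations proportional to $e^{i\mathbf k\cdot\mathbf x+\lambda t}$ satisfy

$$
\left[(\lambda+2i\mathbf k_0\cdot\mathbf k)^2+k^4\right](\lambda^2+2\gamma\lambda+\Omega^2)=\Omega^2\rho\,k^4\hat g(k)^2 . \tag{10}
$$

For $\mathbf k_0=0$ there is a positive root whenever $\rho\hat g(k)^2>1$. Hence a large film with $\rho>1$ remains unstable when retardation is included.

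From now on $0<\rho<1$ and $L\ge L_0$. The positive constants $c$, $C$ and $L_0$ depend only on $g$ and $\rho$, and are uniform for $\rho$ in closed subintervals of $(0,1)$. They do not depend on $\gamma$ or $\Omega$.

### B. An identity for the energy

Since $g>0$, we have $m>0$. Introduce

$$
\mathbf b=\frac{\nabla m}{2m},\qquad
d(\mathbf x)=\int_{\mathbb R^2}g(\mathbf x-\mathbf y)\,|\nabla\psi(\mathbf y)-\mathbf b(\mathbf x)\psi(\mathbf y)|^2d^2y,\qquad \mathcal D=\int d .
$$

We have $m\mathbf b=g*\mathrm{Re}(\psi^*\nabla\psi)$. Expanding the square therefore gives $d=g*|\nabla\psi|^2-m|\mathbf b|^2$. Integration over the film yields the exact relations

$$
K=\int\frac{|\nabla m|^2}{4m}+\mathcal D,\qquad
E=\frac14\int\Big(\frac1m-1\Big)|\nabla m|^2+\mathcal D . \tag{11}
$$

In particular, $\|\nabla m\|^2\le4m_*K$, and so

$$
E\ge(1-m_*)K . \tag{12}
$$

The energy can thus be negative only if the smoothed intensity exceeds the critical value somewhere.

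For $0\le z\le1$ let

$$
F(z)=\frac12\int_0^z\sqrt{\frac{1-s}{s}}\,ds=\tfrac12\left[\arcsin\sqrt z+\sqrt{z(1-z)}\right].
$$

This function is increasing and concave, and $F(1)-F(\rho)=\Phi$. The substitution $1-s=(1-z)\tau$ shows that

$$
\tfrac13(1-z)^{3/2}\le F(1)-F(z)\le\tfrac\pi4(1-z)^{3/2}. \tag{13}
$$

If $m_*\le1$, Eq. (11) becomes

$$
E=\|\nabla f\|^2+\mathcal D,\qquad f=F(m). \tag{14}
$$

In two dimensions, the first term alone cannot control the value of $f$ at a point. We show next that the remainder $\mathcal D$ supplies this control.

### C. The flatness of the peak

Let $m_*\le1$. Differentiating $mb_i=g*\mathrm{Re}(\psi^*\partial_i\psi)$ gives

$$
m\,\partial_jb_i(\mathbf x)=\int_{\mathbb R^2}\partial_jg(\mathbf x-\mathbf y)\,
\mathrm{Re}\big\{\psi^*(\mathbf y)\,[\partial_i\psi(\mathbf y)-b_i(\mathbf x)\psi(\mathbf y)]\big\}\,d^2y .
$$

By the Cauchy-Schwarz inequality and Eq. (3),

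$$
m^2\sum_{i,j}(\partial_jb_i)^2\le\Big(\frac{|\nabla g|^2}{g}*n\Big)\,d\le C_g(g*m)\,d\le C_g\,d . \tag{15}
$$

Place the origin at a maximum of $m$, and let $B_r$ be the disc of radius $r$ around it. The function $w=\ln(m_*/m)$ is nonnegative and vanishes at the origin. Its Hessian is $\partial_i\partial_jw=-2\partial_jb_i$.

Fix $R\le L/2$, and let $r\le R$ be the largest radius for which $w\le1$ on $B_r$. On this disc $m\ge m_*/e\ge\rho/e$. By Eq. (15), the $L^2(B_r)$ norm of the Hessian of $w$ is at most $C\sqrt{\mathcal D}$.

The Sobolev embedding of $H^2$ and the Bramble-Hilbert lemma [14] now provide an affine function $a$ with $|w-a|\le\delta$ on $B_r$, where $\delta=Cr\sqrt{\mathcal D}$. Then $a(0)\le\delta$ and $a\ge-\delta$ on $B_r$. Hence $a(\mathbf x)=2a(0)-a(-\mathbf x)\le3\delta$, and $w\le4\delta$.

If $R\sqrt{\mathcal D}\le c$, then $4\delta<1$, which forces $r=R$. Since $m_*-m\le w$, we obtain

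$$
m\ge\rho/e,\qquad m_*-m\le CR\sqrt{\mathcal D}\qquad\text{on }B_R,\quad\text{if }R\sqrt{\mathcal D}\le c . \tag{16}
$$

### D. The nonlinear stability criterion

Let $f_R$ be the average of $f$ over $B_R$. Concavity of $F$ gives $\langle f\rangle\le F(\rho)$. Combining this with the logarithmic inequality of Appendix B, we find

$$
F(m_*)-F(\rho)\le\big[F(m_*)-f_R\big]+\|\nabla f\|\sqrt{\frac{\ln(L/R)+C}{2\pi}} . \tag{17}
$$

We use this estimate with two choices of $R$.

First take $R=1$ and $E\le c$. The derivative $F'$ is bounded on $[\rho/e,1]$, so Eq. (16) bounds the bracket by $C\sqrt{\mathcal D}$. The Cauchy-Schwarz inequality and Eq. (14) then give

$$
\big[F(m_*)-F(\rho)\big]^2\le\frac{\ln L+C}{2\pi}\,E\qquad(m_*\le1,\ E\le c). \tag{18}
$$

Next consider a state with $m_*=1$. Take $R=(\ln L)^{1/3}$, so that $\ln(L/R)=\ell$. To bound $E$ from below, we may assume that $E\le2\pi\Phi^2/\ell$. Then $R\sqrt{\mathcal D}\le C\ell^{-1/6}$ is small. By Eqs. (13) and (16), the bracket in Eq. (17) is at most $C(R\sqrt{\mathcal D})^{3/2}\le C\ell^{1/2}\mathcal D^{3/4}$. Therefore

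$$
\|\nabla f\|^2\ge\frac{2\pi\,(\Phi-C\ell^{1/2}\mathcal D^{3/4})^2}{\ell+C}
\ge\frac{2\pi\Phi^2}{\ell}-\frac{C}{\ell^2}-\frac{C\mathcal D^{3/4}}{\ell^{1/2}} .
$$

By Young's inequality, the last fraction is at most $\mathcal D+C\ell^{-2}$. Equation (14) now yields, with a constant $C_0$,

$$
E\ge E_L\equiv\frac{2\pi\Phi^2}{\ell}-\frac{C_0}{\ell^2}\qquad\text{whenever }m_*=1 . \tag{19}
$$

The peak value $m_*(t)$ is continuous in time, and $E(t)\le\mathcal H(0)$. A solution with $\mathcal H(0)<E_L$ can therefore never reach $m_*=1$. Together with Eqs. (9), (12) and (18), this proves the following statement.

**Result 1 (nonlinear stability).** *Let $0<\rho<1$ and $L\ge L_0$. Consider a solution of Eqs. (4) and (5) with any $\gamma\ge0$ and $\Omega>0$, or a solution of Eq. (6). If $m_*(0)<1$ and $\mathcal H(0)<E_L$, then for all $t\ge0$ one has $m_*(t)<1$ and*

$$
F(m_*(t))\le F(\rho)+\sqrt{\frac{\ln L+C}{2\pi}\,\mathcal H(0)},\qquad
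4\pi^2\rho\,[1-\eta(t)]\le K(t)\le\frac{\mathcal H(0)}{1-m_*(t)} . \tag{20}
$$

For example, suppose that $\mathcal H(0)\le2\pi\theta^2\Phi^2/(\ln L+C)$ with a fixed $\theta<1$. Then $m_*(t)\le\nu$, where $\nu<1$ solves $F(\nu)=F(\rho)+\theta\Phi$. The loss of coherence is at most $\mathcal H(0)/[4\pi^2\rho(1-\nu)]$, with a coefficient independent of both time and film size.

Since $E\ge0$ along these solutions, the phonon terms in Eq. (7) are also bounded by $\mathcal H(0)$. In particular, the superradiant state is orbitally stable in the sense of Lyapunov.

## IV. THE ENERGY BARRIER FOR SELF-TRAPPING

Consider continuous paths in $H^1$, at fixed $\rho$, from $\psi=\sqrt\rho$ to a state with $E<0$. The barrier $\mathcal B_L$ is the infimum, over these paths, of the largest energy $E$ along the path. Using $\mathcal H$ instead gives the same number, because the minimum of $\mathcal H$ over the phonon variables is $E$.

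By Eq. (12), every such path passes through $m_*=1$. Hence $\mathcal B_L\ge E_L$. We now construct a path that attains this bound up to $O(\ell^{-2})$.

We take $\psi=\sqrt n$ with smooth $n>0$. Since $\hat g\le1$ and $1-\hat g^2\le2(1-\hat g)\le Ck^2$, Parseval's identity gives

$$
E\le\frac14\int\Big(\frac1n-1\Big)|\nabla n|^2+C\|\Delta n\|^2 . \tag{21}
$$

Keep $R=(\ln L)^{1/3}$, and put

$$
q=\frac{\Phi}{\ell+1},\qquad \varepsilon=q^{2/3}.
$$

Then $R^{-2}$ is of order $\varepsilon$, and $\varepsilon^3$ is of order $\ell^{-2}$.

### A. Formation of a broad peak

Let $\varphi$ be a smooth cutoff with values in $[0,1]$, equal to 1 on $[0,\frac18]$ and to 0 on $[\frac14,\infty)$. With $r=|\mathbf x|$, define

$$
S(\mathbf x)=\tfrac12\varphi(r/L)\ln\frac{L^2}{R^2+r^2}.
$$

Direct calculation gives

$$
0\le S\le\ell,\qquad \langle S\rangle\le C,\qquad \|\nabla S\|^2=2\pi\ell+O(1),\qquad
|\nabla S|^2+|\Delta S|\le\frac{C}{R^2+r^2}. \tag{22}
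$$

Let $Y$ be the inverse function of $F$. At the point where $Y=z$, its derivatives are $Y'=2\sqrt{z/(1-z)}$ and $Y''=2/(1-z)^2$. The first part of the path is

$$
n_p=Y\big(F(\rho)+pS\big)-\kappa_p\,\zeta(\mathbf x/L),\qquad0\le p\le q . \tag{23}
$$

Here $\zeta\ge0$ is a fixed smooth periodic function with unit mean, such that $\zeta(\mathbf x/L)$ vanishes for $r\le L/4$. The number $\kappa_p$ is fixed by $\langle n_p\rangle=\rho$.

Convexity of $Y$ gives $0\le Y(F(\rho)+pS)-\rho\le(1-\rho)pS/\Phi$, and so $0\le\kappa_p\le Cq$. The region $r>L/4$ therefore contributes only $O(q^2)$ to the right-hand side of Eq. (21).

For $r\le L/4$ we have $F(1)-F(n_p)=\Phi-pS\ge q$. By Eq. (13), $1-n_p\ge c\varepsilon$, so that $Y'\le C\varepsilon^{-1/2}$ and $Y''\le C\varepsilon^{-2}$. With $p\le\varepsilon^{3/2}$ and Eq. (22), this gives

$$
|\nabla n_p|\le\frac{C\varepsilon}{R},\qquad |\Delta n_p|\le\frac{C\varepsilon}{R^2+r^2}. \tag{24}
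$$

Consequently, $\|\Delta n_p\|^2\le C\varepsilon^3$. In the same region, the first term of Eq. (21) equals $p^2\|\nabla S\|^2$. Thus, for all $0\le p\le q$,

$$
\frac14\int\Big(\frac1{n_p}-1\Big)|\nabla n_p|^2+C\|\Delta n_p\|^2
\le2\pi q^2\ell+C\varepsilon^3\le\frac{2\pi\Phi^2}{\ell}+\frac{C}{\ell^2}. \tag{25}
$$

At $p=q$ the peak is almost critical. Indeed, on $B_R$ we have $\Phi-qS\le2q$, and Eq. (13) gives

$$
0<1-n_q\le C\varepsilon\qquad\text{on }B_R . \tag{26}
$$

### B. Growth of the nucleus

Choose a smooth function $\chi$ supported in the unit disc, with

$$
\int\chi=0,\qquad c_\chi\equiv\tfrac14\int\chi|\nabla\chi|^2>0 .
$$

To obtain one, start from a nonnegative bump $\chi_0$, form $\chi_0(\mathbf y)-\tau^2\chi_0(\tau\mathbf y)$ with small $\tau$, and rescale the support. The second part of the path is

$$
n=n_q+\delta\,\chi(\mathbf x/R),\qquad0\le\delta\le\delta_0,
$$

where $\delta_0$ is small and independent of $L$. The mean intensity remains equal to $\rho$.

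In the variable $\mathbf y=\mathbf x/R$, Eqs. (24) and (26) give, on the unit disc,

$$
\frac1n-1=-\delta\chi+O(\varepsilon+\delta^2),\qquad
|\nabla_yn|^2=\delta^2|\nabla\chi|^2+O(\varepsilon\delta+\varepsilon^2).
$$

The first integral in Eq. (21) is invariant under this rescaling. Its part over $B_R$ is therefore

$$
-c_\chi\delta^3+O(\delta^4+\varepsilon\delta^2+\varepsilon^2\delta+\varepsilon^3).
$$

Its part outside $B_R$ is unchanged. That part is bounded by Eq. (25), because the integrand for $n_q$ is nonnegative. Finally,

$$
\|\Delta n\|^2\le2\|\Delta n_q\|^2+C\delta^2R^{-2}\le C(\varepsilon^3+\varepsilon\delta^2).
$$

We absorb the term $\delta^4$ by choosing $\delta_0$ small, and the mixed terms by Young's inequality. This leaves

$$
E\le\frac{2\pi\Phi^2}{\ell}+\frac{C}{\ell^2}-\frac{c_\chi}{2}\,\delta^3 . \tag{27}
$$

For large $L$, the right-hand side is negative at $\delta=\delta_0$. Equations (19), (25) and (27) together determine the barrier.

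**Result 2 (the barrier).** *For every $0<\rho<1$, as $L\to\infty$,*

$$
\boxed{\;\mathcal B_L=\frac{\pi}{2}\,\frac{\left[\arccos\sqrt\rho-\sqrt{\rho(1-\rho)}\right]^2}{\ln L-\frac13\ln\ln L+O(1)}\;} \tag{28}
$$

*and $0\le\mathcal B_L-E_L\le C\ell^{-2}$.*

This shows in what sense Result 1 is optimal. For $h\le E_L$, consider the connected component of $\{\mathcal H<h\}$ that contains the superradiant state. All its points satisfy the hypotheses of Result 1. For any $h>\mathcal B_L$, the corresponding component contains data with $\mathcal H<0$. By Eqs. (8) and (12), the solutions with these data keep $m_*(t)>1$ forever, and never approach the superradiant state.

Both displayed terms in Eq. (28) are independent of the shape of $g$. The numerator $2\pi\Phi^2$ tends to $\pi^3/8$ as $\rho\to0$, and vanishes as $(2\pi/9)(1-\rho)^3$ at the linear threshold. The barrier tends to zero with $L$ because a logarithmic profile can raise the intensity to the critical value at a small cost in gradient energy. A linear analysis cannot detect this effect.

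## V. RELAXATION DUE TO THE PHONON DAMPING

### A. Approach to stationary states

Let $\gamma>0$, and consider any solution of Eqs. (4) and (5). We follow the invariance principle of LaSalle [15].

At fixed $L$ and $\rho$, the norm $\|\nabla m\|$ is bounded. Equations (7) and (8) then show that $K$, $\|\mathbf P\|$ and $\|\dot{\mathbf P}\|$ are bounded, and that $\int_0^\infty\|\dot{\mathbf P}\|^2dt<\infty$. The continuity equation

$$
\dot n=-2\nabla\cdot\mathrm{Im}(\psi^*\nabla\psi)
$$

bounds $\|\nabla\dot m\|$. By Eq. (5), the second and third time derivatives of $\mathbf P$ are bounded as well. It follows that $\dot{\mathbf P}\to0$ and $\ddot{\mathbf P}\to0$, and hence $\mathbf P-\frac12\nabla m\to0$, all in $L^2$.

Every sequence of times tending to infinity has a subsequence along which $\psi$ converges, strongly in $L^2$ and weakly in $H^1$, to some $\psi_\infty$. Along this subsequence, $m$ and $\nabla m$ converge uniformly. Therefore $E[\psi_\infty]\le\mathcal H(0)$.

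The flow is continuous in $L^2$ (Appendix A), so the solution starting from the limiting data has $\dot{\mathbf P}\equiv0$. For this solution, $U$ and $\nabla m$ do not depend on time. Since $\hat g>0$, neither does $n$. Appendix C shows that this is possible only if $\psi_\infty$ is a stationary state:

$$
-\Delta\psi+\tfrac12(\Delta g*m)\,\psi=\mu\psi . \tag{29}
$$

### B. Absence of nonuniform stationary states at low energy

Let $\psi$ be a nonconstant solution of Eq. (29) with $m_*\le1$. It belongs to $H^2$. Multiplying by $\psi^*$ and integrating, we find

$$
\mu\int n=K-\tfrac12\|\nabla m\|^2\le K . \tag{30}
$$

Put $A=g*\mathrm{Re}(\psi^*\Delta\psi)$, so that $\frac12\Delta m=A+g*|\nabla\psi|^2$. Multiplying Eq. (29) by $-\Delta\psi^*$, integrating and taking the real part gives

$$
\|\Delta\psi\|^2=\mu K+\|A\|^2+\int A\,\big(g*|\nabla\psi|^2\big).
$$

The terms on the right are controlled by

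$$
\mu K\le\frac{K\|\Delta\psi\|^2}{4\pi^2\rho},\qquad
\|A\|^2\le m_*\|\Delta\psi\|^2,\qquad
\big\|g*|\nabla\psi|^2\big\|\le\|\nabla\psi\|_{L^4}^2\le C\sqrt K\,\|\Delta\psi\| .
$$

The first bound follows from Eq. (30) and the Poincaré inequality. The second follows from $A^2\le m\,(g*|\Delta\psi|^2)$. The third is the Ladyzhenskaya inequality for functions of zero mean, whose constant does not depend on $L$.

Dividing by $\|\Delta\psi\|^2$, we obtain $1-m_*\le C(\sqrt K+K)$. Together with Eq. (12), this gives $(1-m_*)^3\le CE$. Equation (13) then yields $F(1)-F(m_*)\le C\sqrt E$.

If $E\le c$, we add the square root of Eq. (18) and find

$$
\Phi\le\sqrt E\left(\sqrt{\frac{\ln L+C}{2\pi}}+C\right).
$$

Hence, for large $L$, every nonconstant stationary state with $m_*\le1$ satisfies

$$
E\ge E_L'\equiv\frac{2\pi\Phi^2}{\ln L}\left(1-\frac{C_1}{\sqrt{\ln L}}\right), \tag{31}
$$

with a constant $C_1>0$. Note that $E'_L<E_L$ for large $L$, and that $E_L'/\mathcal B_L\to1$.

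Now let $m_*(0)<1$ and $\mathcal H(0)<E'_L$. By Result 1, every limit $\psi_\infty$ has $m_*\le1$. It also has $E<E_L'$, so it must be constant. If instead $\mathcal H(0)<0$, every limit has $E<0$, and Eq. (12) gives $m_*>1$.

**Result 3 (recovery of coherence).** *Let $\gamma>0$, $0<\rho<1$ and $L\ge L_0$. Every solution of Eqs. (4) and (5) approaches the set of stationary states in $L^2$. If $m_*(0)<1$ and $\mathcal H(0)<E_L'$, then*

$$
\eta(t)\to1,\qquad\|\mathbf P(t)\|+\|\dot{\mathbf P}(t)\|\to0\qquad(t\to\infty).
$$

*If $\mathcal H(0)<0$, all the limiting states are nonuniform, with $E<0$ and $m_*>1$.*

To leading order, Eq. (28) is therefore also the exact depth in energy of the basin of attraction of the superradiant state.

## VI. ESTIMATES FOR PEROVSKITE FILMS

We use the parameters of Ref. [5]: $\rho_{cr}=0.01$, $a_0=55$ Å, film thickness $l=2a_0$, cell size $l_0=6$ Å, $p_e=0.6$, $p_h=0.4$, and $M^*$ equal to 0.4 electron masses. The critical areal density is $n_{cr}=l\rho_{cr}/l_0^3\approx5\times10^{13}$ cm$^{-2}$. Our unit of energy is $\hbar^2n_{cr}/2M^*\approx48$ meV.

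For $\rho=1/2$, the subcritical case simulated in Ref. [5], Eq. (28) gives $\mathcal B_L\approx(6\text{ meV})/\ell$. This is about 1 meV for a film one micron across, well below the thermal energy at room temperature. The figure is only an order of magnitude, because the $O(1)$ term in Eq. (28) has not been determined.

Like the stability criterion of Ref. [5], Results 1-3 treat the intensity as a free parameter. At fixed $\rho$, the total norm $\mathcal N=n_{cr}a_0^2\int n$ grows with the area of the film. If the single-exciton normalization $\mathcal N\le1$ is imposed instead, the conclusion is stronger.

To see this, note that $m_*$ is at most $\int n$ times the maximum of the periodized kernel. For a large film, this maximum tends to

$$
g(0)=\frac{\ln(s_e/s_h)}{6\pi(s_e-s_h)}\approx3.44 .
$$

Since $n_{cr}a_0^2\approx15.4$, every state has $m_*<0.23\,\mathcal N$. For $\mathcal N\le1$, Eq. (12) then gives $K(t)\le1.3\,\mathcal H(0)$ for *all* initial data. In this case the superradiant state is the ground state, and no state has negative energy.

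The same estimate restricts the solitons of the infinite film. For a localized solution of Eq. (29) with $\mu\le0$, Eq. (30) and the bound $\|\nabla m\|^2\le4m_*K$ give $0\ge(1-2m_*)K$. Thus $m_*\ge\frac12$. With the above parameters, any such soliton, fundamental or vortex, must have $\mathcal N>2$.

## VII. CONCLUSION

We have replaced the linear criterion $\rho_0<\rho_{cr}$ by a nonlinear one, which holds for all times and for arbitrary phonon frequency and damping. The admissible perturbation energy is given by Eq. (28), with matching upper and lower bounds. It vanishes logarithmically with the size of the film, so the superradiant state is metastable at every fixed subcritical intensity. Below the leading-order barrier, phonon damping restores the coherence completely.

The results concern the deterministic Hartree model with LO phonons. They do not include thermal noise, radiative decay, or acoustic phonons, which produce an additional long-wave instability [5]. We have not obtained a relaxation rate. Nor do we claim that every perturbation with energy above the barrier actually crosses it. Computing the rate of thermally activated crossing would be a natural next step.

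## Appendix A: Properties of the kernel and existence of solutions

Equation (2) can be written as

$$
\hat g(k)=\frac1{s_e-s_h}\int_{s_h}^{s_e}(1+sk^2)^{-5/2}\,ds>0 .
$$

Hence $g$ is an average of the functions

$$
g_s(r)=\frac{1}{6\pi s}\left(1+\frac r{\sqrt s}\right)e^{-r/\sqrt s}.
$$

They are positive and twice continuously differentiable, have unit integral, and satisfy $|\nabla g_s|\le g_s/\sqrt s$. Thus $|\nabla g|\le\Lambda g$, where $\Lambda=\min(s_e,s_h)^{-1/2}$. This implies $g(\mathbf x-\mathbf y)\ge e^{-\Lambda|\mathbf y|}g(\mathbf x)$, and therefore $g*g\ge cg$. The last condition in Eq. (3) follows.

The approximate kernel of Ref. [5] is proportional to $(1-r^2/r_0^2)e^{-r^2/r_0^2}=-\frac14r_0^2\Delta e^{-r^2/r_0^2}$. It corresponds to $g\propto e^{-2r^2/r_0^2}$. Equation (3) holds in this case because $r^2e^{-2r^2/r_0^2}\le Ce^{-r^2/r_0^2}$.

At fixed $L$, the smoothness of $g$ gives

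$$
\sup(|U|+|\nabla U|)\le C_L\|\mathbf P\|,\qquad \|\nabla m\|\le C_L\int n .
$$

The nonlinear terms of Eqs. (4) and (5) are therefore Lipschitz on bounded sets of $(\psi,\mathbf P,\dot{\mathbf P})$, both in $H^1\times L^2\times L^2$ and in $L^2\times L^2\times L^2$. The contraction principle gives unique local solutions that depend continuously on the data in either space.

Conservation of $\int n$ bounds the driving force in Eq. (5). Hence $\mathbf P$, $U$ and $\nabla U$ remain bounded on finite time intervals, and so does $\|\nabla\psi\|$. The solutions are therefore global. The same argument applies to Eq. (6).

## Appendix B: The logarithmic inequality

Write $f=\sum_{\mathbf j}f_{\mathbf j}\,e^{2\pi i\mathbf j\cdot\mathbf x/L}$ with $\mathbf j\in\mathbb Z^2$. Then $\|\nabla f\|^2=4\pi^2\sum j^2|f_{\mathbf j}|^2$. For $R\le L/2$,

$$
f_R-\langle f\rangle=\sum_{\mathbf j\ne0}f_{\mathbf j}\,\frac{2J_1(z_j)}{z_j},\qquad z_j=\frac{2\pi jR}{L},
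$$

where $J_1$ is the Bessel function. We use the bound $|2J_1(z)/z|\le\min(1,2/z)$ and the lattice sums

$$
\sum_{0<j\le J}j^{-2}=2\pi\ln J+O(1),\qquad\sum_{j>J}j^{-4}=O(J^{-2}),
$$

with $J=L/R$. The Cauchy-Schwarz inequality then gives

$$
|f_R-\langle f\rangle|^2\le\frac{\ln(L/R)+C}{2\pi}\,\|\nabla f\|^2 .
$$

## Appendix C: A stationary intensity implies a stationary state

Let $U$ be real, bounded and independent of time. Let $\psi$ be a nonzero $H^1$ solution of $i\dot\psi=-\Delta\psi-U\psi$ for which $n=|\psi|^2$ does not depend on time. We show that $\psi$ is an eigenfunction of $-\Delta-U$. The use of the continuity equation resembles that of Runge and Gross [16].

Expand $\psi=\sum_je^{-i\mu_jt}\psi_j$ in eigenfunctions with distinct eigenvalues $\mu_j$. Averaging over time gives $n=\sum_j|\psi_j|^2$. Agmon's inequality yields

$$
\sup|\psi_j|^2\le C_L\|\psi_j\|\,\|\psi_j\|_{H^2}\le C_{L,U}(1+|\mu_j|)\|\psi_j\|^2 .
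$$

The right-hand side is summable because $\psi\in H^1$. Hence $u=\sqrt n$ is continuous, and it also belongs to $H^1$. Let $G$ be a connected component of the open set $\{u>0\}$.

On any disc whose closure lies in $G$, the map $\psi/u$ belongs to $H^1$ and takes values in the unit circle. By the lifting theorem [17], it equals $e^{i\vartheta}$ with real $\vartheta\in H^1$. The continuity equation becomes $\nabla\cdot(n\nabla\vartheta)=0$, with $n$ bounded above and below on the disc.

By De Giorgi's theorem [18], $\vartheta$ is Hölder continuous on smaller discs, with a seminorm controlled by $\|\nabla\vartheta\|_{L^2}$. This bound is uniform in time. Since $\psi$ is continuous in time with values in $L^2$, it is jointly continuous on $G\times[0,\infty)$.

There is therefore a continuous, single-valued real function $\alpha$ such that

$$
\psi(\mathbf x,t)=e^{i\alpha(\mathbf x,t)}\psi(\mathbf x,0),\qquad\alpha(\mathbf x,0)=0 .
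$$

Locally, $\nabla\alpha=\nabla\vartheta(t)-\nabla\vartheta(0)$. Hence $u\nabla\alpha\in L^2(G)$ and $\nabla\cdot(n\nabla\alpha)=0$ in $G$.

Test this equation with $\xi_\epsilon(u)\arctan\alpha$. Here $\xi_\epsilon$ equals 0 for $u\le\epsilon$, equals 1 for $u\ge2\epsilon$, and is linear in between. The test function has compact support in $G$, and we obtain

$$
\int_G\xi_\epsilon(u)\,\frac{n|\nabla\alpha|^2}{1+\alpha^2}\le\pi\int_{G\cap\{\epsilon<u<2\epsilon\}}|\nabla u|\,|u\nabla\alpha| .
$$

The right-hand side tends to zero with $\epsilon$. Thus $\alpha$ depends only on time.

Averaging $e^{i\mu_jt}\psi$ over time now shows that each $\psi_j$ is, on $G$, a constant multiple of $\psi(\cdot,0)$. By unique continuation [19], a nonzero eigenfunction cannot vanish identically on $G$. Two nonzero terms $\psi_j$ would therefore be proportional on $G$, which is impossible for distinct eigenvalues. Exactly one term remains.
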